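# Ground states of harmonic-type maps on cylinders: planarity and the sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all global minimizers of the Dirichlet energy with easy-normal anisotropy $\kappa^2$ among $\mathbb S^2$-valued maps on a circular cylinder, for every $\kappa^2>0$. They were previously known for $\kappa^2\ge3$. This proves the planarity conjecture of Di Fratta, Fiorenza and Slastikov, with an explicit remainder term. It also shows that the normal field is minimizing exactly when $\kappa^2\ge\kappa_*^2\approx2.31742$. We then solve the problem for line fields, where a third, non-orientable phase appears. Finally, we prove planarity for all open cross-sections and all nearly circular ones, and show that it can fail for closed cross-sections with variable anisotropy.

## 1. Introduction

Write $\mathbb R^3=\mathbb C\times\mathbb R$ and $K=\kappa^2$ with $\kappa>0$. On the cylinder $\mathcal C=[-1,1]\times\mathbb S^1$, with coordinates $(z,t)$ and normal $n=(e^{it},0)$, consider
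$$
\mathcal E(m)=\int_{\mathcal C}|\nabla m|^2+K\big(1-(m\cdot n)^2\big),\qquad m\in H^1(\mathcal C;\mathbb S^2).
$$
This is a thin-film energy for ferromagnets and nematic liquid crystals. We call $m$ *planar* if $m_3\equiv0$.

### Previous results

Di Fratta, Fiorenza and Slastikov [1] proved that minimizers do not depend on $z$. From a sharp linear Poincaré inequality they deduced that $\pm n$ are the only minimizers when $K\ge3$. For $K<3$ that inequality has no $\mathbb S^2$-valued extremals, so it does not identify the ground states.

They also solved the problem *restricted to planar maps*. There the minimizers change from degree-zero "onion" states to $\pm n$ at $K_*\approx2.31742$. They conjectured that all minimizers are planar for every $K>0$ [1, Conjecture (C)].

The onion states and this threshold appear earlier in the work of Sheka, Kravchuk and Gaididei [2] on an equivalent model of a ring, without a proof of minimality among nonplanar maps. The dynamical stability of planar states of rings is studied in [3]. The later paper [4, §1.3] records $K\ge3$ as the known range and the remaining range as open. I know of no subsequent improvement.

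### New results

For a $\pi$-periodic function $G(\theta)$, write $\overline G=\frac1\pi\int_0^\pi G\,d\theta$. For $a\ge0$ and $d\in\frac12\mathbb Z$, put
$$
y_a(\theta)=\sqrt{a^2+K\sin^2\theta},\qquad \Phi_d(a)=1-a^2+2(1-d)\big(\overline{y_a}-1\big).
$$
For $d\in\{0,\frac12\}$, let $a_d>0$ be the unique solution of $(1-d)\,\overline{1/y_a}=1$, and set
$$
E_d=\Phi_d(a_d),\qquad \mathcal M_d=\big\{(e^{i(t+\theta(t))},0):\ \theta'=-y_{a_d}(\theta)\big\}.
$$
Also set $E_1=1$ and $\mathcal M_1=\{\pm n\}$. The set $\mathcal M_0$ is the one-parameter family of onion states, and $K_*$ is the unique solution of $E_0(K)=1$.

**Theorem 1.** For every $K>0$ and every $m\in H^1(\mathcal C;\mathbb S^2)$,
$$
\mathcal E(m)\ \ge\ 4\pi\min\{E_0,1\}+\int_{\mathcal C}|\partial_zm|^2+\frac1{10}\int_{\mathcal C}\big(|\partial_tm_3|^2+Km_3^2\big).\tag{1}
$$
The minimum of $\mathcal E$ is $4\pi\min\{E_0,1\}$. The set of minimizers is $\mathcal M_0$ for $K<K_*$, $\mathcal M_0\cup\{\pm n\}$ for $K=K_*$, and $\{\pm n\}$ for $K>K_*$. In particular, Conjecture (C) holds.

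For nematics the natural unknown is a line field. We represent it by a locally $H^1$ map $m:[-1,1]\times\mathbb R\to\mathbb S^2$ with $m(z,t+2\pi)=\pm m(z,t)$. The minus sign corresponds to non-orientable fields.

**Theorem 2.** For line fields, (1) holds with $\min\{E_0,E_{1/2},1\}$ in place of $\min\{E_0,1\}$. The equations $E_0=E_{1/2}$ and $E_{1/2}=1$ have unique solutions $K_1$ and $K_2$, and
$$2<K_1<K_*<K_2<\pi^2/4 .$$
The set of minimizers is $\mathcal M_0$ for $K<K_1$, the non-orientable family $\mathcal M_{1/2}$ for $K_1<K<K_2$, and $\mathcal M_1$ for $K>K_2$. At $K_1$ and $K_2$ it is the union of the two adjacent families.

Now replace $\mathbb S^1$ by a smooth plane curve $\Gamma$ with arclength $t\in[0,L]$, normal $n$ and curvature $k$. Slicing in $z$ shows that the minimizers on $[-1,1]\times\Gamma$ are exactly the $z$-independent extensions of the minimizers of
$$
F(u)=\int_0^L|u'|^2+K\big(1-(u\cdot n)^2\big)\,dt,\qquad u\in H^1(\Gamma;\mathbb S^2).
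$$
This remains true when $K$ depends on $t$.

**Theorem 3.**

**(a)** Let $\Gamma$ be any arc, with free ends, and let $K(t)>0$ be bounded and measurable. Then
$$F(u)\ge\min_{U\text{ planar}}F(U)+\frac12\int_0^LKu_3^2\,dt .$$
Hence all minimizers are planar. The constant $\frac12$ is optimal.

**(b)** Let $\Gamma$ be closed and $K$ constant. Every minimizer satisfies $\int_0^L u_3^2\le\sqrt2\,\pi/\kappa$. Every minimizer is planar if
$$\min\Big\{\frac{KL}2,\ \int_0^Lk^2\Big\}<2\kappa\tanh\frac{\kappa L}2 .$$
This condition holds for all sufficiently small and all sufficiently large $K$.

**(c)** There is $\delta>0$ with the following property. If $\Gamma$ is closed, $L=2\pi$ and $\|k-1\|_{L^2}<\delta$, then all minimizers are planar for every constant $K>0$.

**(d)** There are a smooth Jordan curve and a smooth function $K(t)>0$ for which no minimizer is planar.

I do not know whether planarity holds for every closed curve and every constant $K$.

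The proof of Theorems 1 and 2 has two steps. The linear inequality of [1] shows that maps coming close to a pole have too much energy (§3). For all other maps we extend the classical Weierstrass–Bogomolny completion of squares from the equator to a wide band of the sphere (§4). This extension is the main new ingredient. No step relies on computer calculation.

## 2. Notation and planar maps

Let $X_\pm=\{u\in H^1_{\rm loc}(\mathbb R;\mathbb S^2):u(t+2\pi)=\pm u(t)\}$, and let $\langle\cdot\rangle$ denote the mean over $t\in[0,2\pi]$. Write $u=(w,h)\in\mathbb C\times\mathbb R$ and
$$
W=|u'|^2+K\big(1-(u\cdot n)^2\big),\qquad f(u)=\langle W\rangle,\qquad Q(h)=\langle h'^2+Kh^2\rangle .
$$
If $w$ never vanishes, write $w=\sqrt r\,e^{i\psi}$ with $r=1-h^2$ and $\psi=t+\theta$. Then
$$
W=\frac{h'^2}r+r\psi'^2+K(1-r\cos^2\theta).\tag{2}
$$
The *degree* $d=\langle\psi'\rangle$ lies in $\mathbb Z$ on $X_+$ and in $\mathbb Z+\frac12$ on $X_-$. For every continuous $\pi$-periodic $G$,
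$$
\langle G(\theta)\theta'\rangle=(d-1)\overline G.\tag{3}
$$

For planar maps, $W=(\theta'+y_a)^2+1-a^2+2(1-y_a)\theta'$. Therefore
$$
f(u)=\Phi_d(a)+\big\langle(\theta'+y_a(\theta))^2\big\rangle\qquad\text{for every }a\ge0.\tag{4}
$$

Let $d\in\{0,\frac12\}$. The derivative of $\Phi_d$ with respect to $a^2$ is $-1+(1-d)\overline{1/y_a}$, which decreases strictly from $+\infty$ to $-1$. So $a_d$ is well defined, it is the unique maximum point of $\Phi_d$, and $a_{1/2}<a_0$. A solution of $\theta'=-y_{a_d}(\theta)$ decreases by $\pi$ in time $\pi/(1-d)$, so the maps in $\mathcal M_d$ have degree $d$.

By (4), $E_d$ is the least energy of planar maps of degree $d$, and it is attained exactly on $\mathcal M_d$. The same holds for $d=1$, where $f=1+\langle\theta'^2+K\sin^2\theta\rangle$. For integer degrees these facts are in [1].

Put
$$\sigma=\min\{1,K/2\},\qquad a_-=\sqrt{1-\sigma}.$$

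**Lemma 4.**

1. We have $\overline{y_{a_0}}>1$, $\ a_-\le a_0\le1$, and $a_0^2+K/2\le1+K^2/8$.
2. We have $E_0\le K/2$ and $E_0\le K/2-K^2/32+K^4/2048$.
3. If $K\le2$, then $\Phi_{1/2}(a_-)>E_0$.
4. The functions $E_0$, $E_{1/2}$ and $E_0-E_{1/2}$ are strictly increasing in $K$. The thresholds $K_1,K_*,K_2$ exist and satisfy $2<K_1<K_*<K_2<\pi^2/4$.

*Proof.* 1. Let $y=y_{a_0}$. Jensen's inequality gives $\overline y>1/\,\overline{1/y}=1$. Hence $a_0^2+K/2=\overline{y^2}>1$, and so $a_0\ge a_-$. Also
$$1=\big(\overline{1/y}\big)^2\le\overline{1/y^2}=\frac1{a_0\sqrt{a_0^2+K}} .$$
This gives $a_0\le1$ and $(a_0^2+K/2)^2\le1+K^2/4\le(1+K^2/8)^2$.

2. A constant planar map has energy $K/2$. For the second bound take $\psi=\frac K8\sin2t$. Then $\langle\cos2\psi\cos2t\rangle=0$, so
$$f=\frac{K^2}{32}+\frac K2-\frac K2\langle\sin2\psi\,\sin2t\rangle .$$
The inequality $x\sin(bx)\ge bx^2-b^3x^4/6$, with $b=K/4$ and $x=\sin 2t$, shows that the last mean is at least $K/8-K^3/1024$.

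3. Here $y_{a_-}=(1-\frac K2\cos2\theta)^{1/2}$. The Taylor coefficients of $1-\sqrt{1-x}$ are nonnegative, and odd powers of $\cos2\theta$ have mean zero. So $(1-\overline{y_{a_-}})/K^2$ is nondecreasing on $(0,2]$. At $K=2$ it equals $(1-2\sqrt2/\pi)/4<1/40$. Using part 2,
$$
\Phi_{1/2}(a_-)=\frac K2-(1-\overline{y_{a_-}})>\frac K2-\frac{K^2}{40}>\frac K2-\frac{15K^2}{512}\ge E_0 .
$$

4. For $d\in\{0,\frac12\}$, the critical point $a_d$ depends smoothly on $K$, and
$$
\frac{dE_d}{dK}=\overline{\sin^2\theta/y_{a_d}}\,\Big/\,\overline{1/y_{a_d}}>0 .
$$
This is a weighted mean of $\sin^2\theta$. The ratio $y_{a_{1/2}}/y_{a_0}$ of the two weights is strictly increasing in $\sin^2\theta$. Chebyshev's integral inequality therefore gives $E_0'>E_{1/2}'$.

At $K=2$ we have $E_0<1$ and $E_0<E_{1/2}$, by parts 2 and 3. At $K=\pi^2/4$ we have $\overline{y_0}=2\kappa/\pi=1$, so $E_d>\Phi_d(0)=1$ for $d=0,\frac12$. Thus $K_*\in(2,\pi^2/4)$. Finally,
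$$2E_{1/2}=\Phi_0(a_{1/2})+\Phi_1(a_{1/2})<E_0+1,$$
so $E_{1/2}<1=E_0$ at $K_*$. This locates $K_1$ and $K_2$. ∎

## 3. Maps that approach a pole

For an $L$-periodic $H^1$ function $g$ and $\mu>0$,
$$
\int_0^Lg'^2+\mu^2g^2\ \ge\ 2\mu\tanh(\mu L/2)\,\max g^2 .\tag{5}
$$
Indeed, among functions with $g(0)=g(L)=1$, the left side is minimized by $\cosh(\mu(t-L/2))/\cosh(\mu L/2)$.

**Lemma 5.** Let $K\le5/2$ and $u\in X_+\cup X_-$. If $\max h^2\ge3/5$, then
$$f(u)\ge\min\{E_0,1\}+\tfrac1{10}Q(h).$$

*Proof.* Write $w=(v_1+iv_2)e^{it}$ with $v_1,v_2$ real. Then
$$
f(u)=\big\langle(v_1'-v_2)^2+(v_2'+v_1)^2+Kv_2^2\big\rangle+Q(h).
$$
As in [1], expand $v_1,v_2$ in Fourier series. The frequencies $j$ lie in $\mathbb Z$ on $X_+$ and in $\mathbb Z+\frac12$ on $X_-$. At frequency $j$, the first term is a Hermitian form with diagonal entries $j^2+1$ and $j^2+1+K$, and off-diagonal entries of modulus $2|j|$. Its least eigenvalue is $\ell(j^2)$, where
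$$\ell(x)=x+1+K/2-\sqrt{4x+K^2/4}.$$
We have
$$
\ell(x)-\ell(1)=(x-1)\Big(1-\frac4{\sqrt{4x+K^2/4}+\sqrt{4+K^2/4}}\Big).
$$
The denominator is at least $4$ for $x\ge1$. For $x\le\frac14$ it is at most $(\sqrt{41}+\sqrt{89})/4<4$. Hence at every frequency
$$\ell(j^2)\ge c_K:=\ell(1)=2+K/2-\sqrt{4+K^2/4}.$$
This is the Poincaré constant of [1]. It increases with $K$ and is at most $K/2$.

Since $|w|^2=1-h^2$, we get $f(u)\ge c_K+\langle h'^2+\frac K2h^2\rangle$. Apply (5) to $|h|$ with $\mu=2\kappa/3$:
$$
f(u)-\tfrac1{10}Q(h)\ \ge\ c_K+\tfrac9{10}\big\langle h'^2+\tfrac49Kh^2\big\rangle\ \ge\ c_K+T(K),
\qquad T(K)=\frac{9\kappa}{25\pi}\tanh\frac{2\pi\kappa}3 .
$$
It remains to show that $T(K)\ge\min\{E_0,1\}-c_K$. The function $T$ is increasing, $T(K)/K^2$ is decreasing, and
$$
T(7/3)>\frac{9\cdot1.52\cdot0.99}{25\cdot3.15}>0.171>\frac{(7/3)^2}{32}>\frac16 .
$$

If $K\ge7/3$, then $1-c_K\le1-c_{7/3}=(\sqrt{193}-13)/6<1/6<T(K)$.

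If $K\le7/3$, put $x=K^2/16<1$. Lemma 4(2) and the bound $\sqrt{1+x}\le1+\frac x2-\frac{x^2}8+\frac{x^3}{16}$ give
$$
E_0-c_K\le-\frac x2+\frac{x^2}8+2\sqrt{1+x}-2\le\frac x2-\frac{x^2}8+\frac{x^3}8\le\frac{K^2}{32}<T(K).\qquad∎
$$

## 4. A calibration away from the poles

**Lemma 6.** Let $K\le5/2$. Let $u\in X_+\cup X_-$ satisfy $h^2\le3/5$ everywhere and have degree $d$. Then
$$f(u)\ge\Phi_d(a)+\tfrac1{10}Q(h)\qquad\text{for every }a\in[a_-,a_0].$$

*Proof.* **Step 1: an identity.** Define
$$
p=1-y_a(\theta),\quad C=\tfrac K4\cos2\theta,\quad S=\tfrac K4\sin2\theta,\quad\eta=p-C,\quad q=p-Ch^2=\eta+Cr .
$$
Consider the null Lagrangian
$$N=2p\,\theta'-(Sh^2)'=2q\,\theta'-2Shh' .$$
The function $Sh^2$ is $2\pi$-periodic, so (3) gives $1-a^2+\langle N\rangle=\Phi_d(a)$.

From (2) and $\theta'=\psi'-1$,
$$
W-N=r\Big(\psi'-\frac qr\Big)^2-\frac{q^2}r+2q+K(1-r\cos^2\theta)+\frac{h'^2}r+2Shh' .
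$$
Since $K\cos^2\theta=K/2+2C$ and $2p+K\sin^2\theta=1-a^2+p^2$, we have
$$2q+K(1-r\cos^2\theta)=1-a^2+p^2+\tfrac K2h^2 .$$
Moreover,
$$p^2-\frac{q^2}r=(\eta+C)^2-\frac{(\eta+Cr)^2}r=h^2\Big(C^2-\frac{\eta^2}r\Big).$$
Combining these and taking means gives
$$
f(u)=\Phi_d(a)+\Big\langle r\Big(\psi'-\frac qr\Big)^2+\frac{h'^2}r+2Shh'+\Big(\frac K2+C^2-\frac{\eta^2}r\Big)h^2\Big\rangle .\tag{6}
$$

**Step 2: $\eta^2\le K/8$.** Let $B=a^2+K/2$. Then $y_a^2=B-2C$, and therefore
$$\eta=\tfrac12\big(p^2-(B-1)\big).$$
By $a\ge a_-$, Lemma 4(1) and $K\le5/2$,
$$
0\le B-1\le K^2/8\le\sigma^2,\qquad 1-\sigma\le a_-\le y_a\le\sqrt{1+K}\le1+\sigma .
$$
So both $p^2$ and $B-1$ lie in $[0,\sigma^2]$. Hence $\eta^2\le\sigma^4/4\le\sigma/4\le K/8$.

**Step 3: positivity.** We have $S^2\le K^2/16\le5K/32$. Completing the square in $h'$ gives
$$
\Big(\frac1r-\frac1{10}\Big)h'^2+2Shh'\ \ge\ -\frac{10r}{10-r}S^2h^2\ \ge\ -\frac{25r}{16(10-r)}Kh^2 .
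$$
Thus the integrand in (6) is at least $\frac1{10}h'^2+P(r)Kh^2$, where
$$P(r)=\frac12-\frac1{8r}-\frac{25r}{16(10-r)} .$$
The function $P$ is concave on $[\frac25,1]$, with $P(\frac25)=\frac{47}{384}$ and $P(1)=\frac{29}{144}$. Both values exceed $\frac1{10}$. Since $r\in[\frac25,1]$, the lemma follows. ∎

## 5. Proof of Theorems 1 and 2

Let $E=\min\{E_0,1\}$ if $u\in X_+$, and $E=\min\{E_0,E_{1/2},1\}$ if $u\in X_-$. We claim that for every $K>0$,
$$
f(u)\ge E+\tfrac1{10}Q(h).\tag{7}
$$

First let $K\le K_0:=\pi^2/4$, and note that $K_0<5/2$. If $\max h^2\ge3/5$, Lemma 5 gives (7). Otherwise $u$ has a degree $d$, and we apply Lemma 6 with the following choices of $a$.

* If $d\le0$, take $a=a_0$. Since $\overline{y_{a_0}}>1$, we have $\Phi_d(a_0)\ge\Phi_0(a_0)=E_0$.
* If $d\ge1$, take $a=a_-$. Then $\overline{y_{a_-}}\le1$, because $\overline{y_{a_-}^2}=1$ for $K\le2$, and $\overline{y_{a_-}}=2\kappa/\pi$ for $2\le K\le K_0$. Hence $\Phi_d(a_-)\ge1-a_-^2=\sigma\ge\min\{E_0,1\}$.
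* If $d=\frac12$ and $K\le2$, take $a=a_-$ and use Lemma 4(3).
* If $d=\frac12$ and $K\ge2$, then $a_-=0<a_{1/2}<a_0$. Take $a=a_{1/2}$, which gives $E_{1/2}$.

The last two cases occur only in $X_-$. This proves (7) for $K\le K_0$.

For $K\ge K_0$ we have $E=1$, by Lemma 4(4). Since $1-(u\cdot n)^2\ge h^2$,
$$
f_K(u)\ge f_{K_0}(u)+(K-K_0)\langle h^2\rangle\ge1+\tfrac1{10}\langle h'^2+Kh^2\rangle .
$$
So (7) holds for all $K$.

For almost every $z$, the slice $m(z,\cdot)$ belongs to $X_+$, or to $X_-$ if $m$ is non-orientable. Also
$$\mathcal E(m)=\int_{\mathcal C}|\partial_zm|^2+2\pi\int_{-1}^1f(m(z,\cdot))\,dz .$$
Integrating (7) gives the inequalities in both theorems.

The maps in $\mathcal M_d$ have energy $4\pi E_d$, so the constant term in each inequality is the minimum energy. Consequently every minimizer is planar and independent of $z$. A planar map of degree $d<0$ has $f\ge\Phi_d(a_0)>E_0$, and one of degree $d>1$ has $f\ge d^2>1$. By §2, the minimizers are therefore exactly the elements of those admissible $\mathcal M_d$ for which $E_d$ is least. Lemma 4(4) identifies these families. ∎

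## 6. Proof of Theorem 3

We keep the notation $u=(w,h)$, $r=|w|^2$ and $W$. Planar unit vectors are regarded as complex numbers.

### (a) Open cross-sections

Averaging over a family of competitors is a classical device for harmonic maps; see [5]. Here the family comes from Möbius transformations of the doubled angle.

Fix $\lambda\in(0,1)$, and put $b=\lambda w^2$ and $\rho=|b|=\lambda r$. For a real function $c\in H^1(0,L)$ and $s\in[0,2\pi]$, define planar $H^1$ maps
$$
U_s=\zeta\,\frac{1+b\bar\zeta^2}{|1+b\bar\zeta^2|},\qquad\zeta=e^{i(c(t)+s)} .
$$
Let $\mathbb E$ denote the mean over $s$. Since $U_s^2=(\zeta^2+b)/(1+\bar b\zeta^2)$, the mean value property gives $\mathbb E\,U_s^2=b$. For $v\in\mathbb C$ we have $(v\cdot n)^2=\frac12|v|^2+\frac12\operatorname{Re}(v^2\bar n^2)$. Hence, uniformly in $t$ and $c$,
$$
\mathbb E\,(U_s\cdot n)^2=(u\cdot n)^2+\tfrac12h^2+O(1-\lambda).\tag{8}
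$$

The phase of $U_s$ has derivative $c'+\operatorname{Im}H(\bar\zeta^2)$, where $H(Z)=(b'-2ic'b)Z/(1+bZ)$. The function $H$ is holomorphic near the closed unit disc and vanishes at $0$. Therefore
$$
\mathbb E\,|U_s'|^2=c'^2+\tfrac12\,\mathbb E\,|H|^2=c'^2+\frac{|b'-2ic'b|^2}{2(1-\rho^2)} .\tag{9}
$$
Choose $c'=\operatorname{Im}(\bar bb')/(1+\rho^2)$, which minimizes (9).

Almost everywhere on $\{w=0\}$ we have $b'=0$, so (9) vanishes there. Elsewhere, write locally $w=\sqrt r\,e^{i\psi}$. Then (9) equals
$$
\frac{\rho'^2}{2(1-\rho^2)}+\frac{2\rho^2}{1+\rho^2}\,\psi'^2 .
$$
Now $\rho'=-2\lambda hh'$, $\ 1-\rho^2\ge h^2(1+r)$, and $2\rho^2/(1+\rho^2)\le\rho\le r$. Thus
$$
\mathbb E\,|U_s'|^2\le\frac{2h'^2}{1+r}+r\psi'^2\le\frac{h'^2}r+r\psi'^2=|u'|^2 .
$$
Together with (8), this gives
$$\mathbb E\,F(U_s)\le F(u)-\tfrac12\int_0^LKh^2+O(1-\lambda).\tag{10}$$
Letting $\lambda\to1$ proves the inequality.

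For optimality, take a unit semicircle and constant $K\to0$. Planar minimizers have Dirichlet energy $O(K)$, so they are uniformly close to constants. The planar minimum is therefore $\pi K/2+o(K)$. The constant map $(0,1)$ has energy $\pi K$, so $\frac12$ cannot be increased.

### (b) Closed cross-sections

Let $u$ be a minimizer with $h\not\equiv0$. In the construction above, add $Dh^2/\int h^2$ to $c'$. Choose $|D|\le\pi$ so that $c(L)-c(0)\in2\pi\mathbb Z$. The maps $U_s$ are then periodic.

As a quadratic polynomial in $c'$, (9) has leading coefficient
$$\frac{1+\rho^2}{1-\rho^2}\le\frac1{1-\rho}\le\frac1{h^2},$$
and the original $c'$ was its minimum point. So the change adds at most $\pi^2/\int h^2$ to the right side of (10). Minimality of $u$ gives $\frac K2\int h^2\le\pi^2/\int h^2$, which is the first assertion.

The Euler–Lagrange equation is $-u''-K(u\cdot n)n=(W-K)u$. Testing its third component with $h$ gives
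$$
\int_0^Lh'^2+Kh^2=\int_0^LWh^2\le F(u)\max h^2 .\tag{11}
$$
By (5), $F(u)\ge2\kappa\tanh(\kappa L/2)$. On the other hand, $F(u)\le F(n)=\int k^2$. Averaging the energies of the constant planar maps $1$ and $i$ also gives $F(u)\le KL/2$. This proves the second assertion.

### (c) Nearly circular cross-sections

Suppose the statement fails. Then there are curves with $k_j\to1$ in $L^2$, constants $K_j$, and minimizers $u_j=(w_j,h_j)$ with $h_j\not\equiv0$. After rotations, $n_j\to e^{it}$ uniformly.

By (b), the $K_j$ stay in a compact subset of $(0,\infty)$. Pass to a subsequence such that $K_j\to K$, and $u_j\to U$ weakly in $H^1$ and uniformly. For every $v\in X_+$,
$$2\pi f(U)\le\liminf F_j(u_j)\le\limsup F_j(u_j)\le\lim F_j(v)=2\pi f(v).$$
So $U$ minimizes $f$, and it is planar by (7). Taking $v=U$ shows that $u_j\to U$ strongly in $H^1$. Hence the densities $W_j$ converge in $L^1$ to the density $W$ of $U$.

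By (11), the functions $h_j/\max|h_j|$ are bounded in $H^1$. A subsequence converges weakly and uniformly to some $g$ with $\max|g|=1$ and
$$Q(g)\le\langle Wg^2\rangle .$$
Let $u_\varepsilon=(\sqrt{1-\varepsilon^2g^2}\,U,\ \varepsilon g)$. Formula (2) gives
$$f(u_\varepsilon)=f(U)+\varepsilon^2\big(Q(g)-\langle Wg^2\rangle\big)+O(\varepsilon^4).$$
Then (7) yields $Q(g)-\langle Wg^2\rangle\ge\frac1{10}Q(g)>0$, a contradiction.

### (d) A nonplanar ground state

We first concentrate the anisotropy at four points. Let $R(w,h)=(-\bar w,h)$, and let $\operatorname{dist}$ be the spherical distance. For small $\gamma>0$, put
$$
n_0=e^{-i\gamma},\quad n_1=e^{i\pi/3},\quad n_2=Rn_1,\quad n_3=Rn_0,\qquad M=\frac\pi{3\sin\gamma\cos\gamma}.
$$
Define
$$V(x)=\operatorname{dist}(x,n_1)^2+M\big(1-(x\cdot n_0)^2\big),\qquad V_0=V(1,0).$$
Expanding along the equator and along the meridian through $(1,0)$ gives
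$$
\begin{aligned}
V(e^{i\xi},0)&=V_0+A_\parallel\xi^2+O(\xi^3),&A_\parallel&=1+M\cos2\gamma,\\
V(\cos\xi,\sin\xi)&=V_0+A_\perp\xi^2+O(\xi^3),&A_\perp&=\tfrac\pi{3\sqrt3}+M\cos^2\gamma .
\end{aligned}
$$
For small $\gamma$,
$$A_\parallel-A_\perp=1-\tfrac\pi{3\sqrt3}-\tfrac\pi3\tan\gamma>0 .$$

For small $\gamma$, the point $1$ is also the unique minimum of $V$ on the equator. Indeed, $M\to\infty$ and $V_0\to\pi^2/9$ as $\gamma\to0$, so points with $V\le V_0$ are close to $\pm1$. Near $-1$, the first term of $V$ is close to $4\pi^2/9$. On $|\xi|\le\frac12$, the function $V(e^{i\xi},0)$ is strictly convex. Fix a sufficiently small $\gamma$.

Let $L=3+1/\varepsilon$. For $L$-periodic maps, define
$$
G_\Lambda(u)=\int_0^L|u'|^2+\sum_{j=0}^3M_j\big(1-(u(j)\cdot n_j)^2\big),\qquad M_0=M_3=M,\quad M_1=M_2=\Lambda .
$$
Take first $\Lambda=\infty$, which means imposing $u(1)=\pm n_1$ and $u(2)=\pm n_2$. Replacing $u$ by $-u$ if necessary, assume $u(1)=n_1$.

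A planar map with $u(2)=-n_2$ has energy at least $4\pi^2/9+2V_0$. If instead $u(2)=n_2$, $u(0)=x$ and $u(3)=R\tilde x$, then geodesic interpolation is optimal and has energy
$$
\pi^2/9+V(x)+V(\tilde x)+\varepsilon\operatorname{dist}(x,R\tilde x)^2 .\tag{12}
$$
At $x=\tilde x=1$ this equals $G_*:=\pi^2/9+2V_0+\pi^2\varepsilon$.

So, as $\varepsilon\to0$, a minimizer among planar maps has $u(2)=n_2$, $x=e^{i\xi}$ and $\tilde x=e^{i\tilde\xi}$ with $\xi,\tilde\xi\to0$. The distance in (12) is then $\pi-|\xi+\tilde\xi|$. Its energy is at least
$$
G_*+(A_\parallel-o(1))(\xi^2+\tilde\xi^2)-2\pi\varepsilon(|\xi|+|\tilde\xi|)\ \ge\ G_*-\frac{2\pi^2\varepsilon^2}{A_\parallel}-o(\varepsilon^2).
$$
Now take instead $x=\tilde x=(\cos\xi,\sin\xi)$ with $\xi=\pi\varepsilon/A_\perp$. The distance is $\pi-2\xi$, and (12) equals
$$G_*-\frac{2\pi^2\varepsilon^2}{A_\perp}+O(\varepsilon^3).$$
Since $A_\perp<A_\parallel$, for small $\varepsilon$ the minimum of $G_\infty$ is strictly below its planar minimum.

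By compactness and lower semicontinuity, both minima of $G_\Lambda$ increase to those of $G_\infty$ as $\Lambda\to\infty$. So the strict gap persists for some finite $\Lambda$.

Choose a smooth Jordan curve of length $L$ with $n(j)=n_j$ for $j=0,\dots,3$. To obtain one, slightly perturb a semicircle of length $3$ and close it with a simple arc of large length $1/\varepsilon$. Take smooth positive functions $K^{(l)}$ with $K^{(l)}dt\rightharpoonup\sum_jM_j\delta_j$ as measures. Bounded subsets of $H^1$ are precompact in $C^0$, so the corresponding energies converge to $G_\Lambda$ uniformly on such subsets. Both minima therefore converge, and the strict gap persists for large $l$. For such $l$, no minimizer is planar. ∎
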